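\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{lifting}[theorem]{The Lifting Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\gN}{{\mathfrak N}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
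\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\nor}{{\rm nor}}
\newcommand{\rs}{{\restriction}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\tv}[1]{[\![#1]\!]}

\title{Vive la diff\'erence for every ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Forcing, ultrapowers, strong independence property, finite fields, Laver property, definability}

\begin{document}

\begin{abstract}
It is consistent that, for all non-principal ultrafilters on $\omega$ at once, the only isomorphisms between ultraproducts of countable models with the strong independence property are the product isomorphisms. For such models this solves Shelah's problem of characterizing the pairs which consistently have no isomorphic ultrapowers. The same rigidity is consistent for fast growing sequences of finite fields. For unrestricted finite factors it is refutable in ZFC.
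\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Consider ultraproducts of countable models, in a countable vocabulary, over non-principal ultrafilters on $\omega$. Under the Continuum Hypothesis they are saturated, and this gives Keisler's principle \cite{Ke}:
\begin{description}
\item[(Iso)] Elementarily equivalent ultraproducts are isomorphic.
\end{description}
At the other extreme an ultraproduct remembers its factors and its ultrafilter:
\begin{description}
\item[(Prod)] Every isomorphism $F:\prod_n M_n/\cU\to\prod_n N_n/\cV$ is a product isomorphism.
\end{description}
Here $F$ is a \emph{product isomorphism} if there are a permutation $h$ of $\omega$ taking $\cU$ to $\cV$ and maps $F_n:M_n\to N_{h(n)}$ such that $F(a/\cU)=b/\cV$ whenever $b(h(n))=F_n(a(n))$ for all $n$. By {\L}o\'s's theorem, for each finite part of the vocabulary, $\cU$--almost every $F_n$ is then an isomorphism of the reducts.

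Shelah's series \cite{ShI,ShII,ShIII} has results of two kinds. Those of the first kind hold for all ultrafilters, and concern models designed for the purpose.

\begin{theorem}[See {\cite[Theorem 1.1]{ShI}}]
Consistently, there are elementarily equivalent countable graphs which have no isomorphic ultrapowers over $\omega$.
\end{theorem}

Those of the second kind give (Prod) for a wide class of models, and concern an ultrafilter designed for the purpose. Discrete valuation rings are treated in \cite{ShII}, and independence in \cite{ShIII}. Let $t^{\rm ind}_1$ be the theory of a relation $R\subseteq P\times Q$, with $P$ infinite, such that for all disjoint finite $A_0,A_1\subseteq P$ some $x\in Q$ is related to all of $A_1$ and to nothing in $A_0$, and such that distinct members of $Q$ have distinct sets of neighbours.

\begin{theorem}[See {\cite[Theorem 4.3]{ShIII}}]\label{shelah}
Consistently, there is a non-principal ultrafilter $\cU$ on $\omega$ such that {\rm (Prod)} holds, with $\cV=\cU$, whenever the ultraproducts are models of $t^{\rm ind}_1$.
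\end{theorem}

A model has the \emph{strong independence property} if a formula without parameters defines such a relation with both $P$ and $Q$ equal to the universe \cite[Definition 1.5(3)]{ShIII}. We shall not require the clause about distinct sets of neighbours. The random graph and all pseudofinite fields are examples. Shelah deduced from Theorem \ref{shelah} a positive answer to a question of Jarden:
\begin{enumerate}
\item[$(*)$] Can two ultraproducts of finite fields, over one ultrafilter on $\omega$, be elementarily equivalent without being isomorphic?
\end{enumerate}
The general aim, stated in both \cite{ShII} and \cite{ShIII}, is the following.

\begin{problem}\label{P1}
For which countable $M,N$ is there a forcing extension in which $M^\omega/\cU\not\cong N^\omega/\cU$ for \emph{some} non-principal $\cU$?
\end{problem}

\begin{problem}\label{P2}
For which countable $M,N$ is there a forcing extension in which (A) $M^\omega/\cU\not\cong N^\omega/\cU$ for \emph{all} non-principal $\cU$, or even (B) $M^\omega/\cU\not\cong N^\omega/\cV$ for all non-principal $\cU,\cV$?
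\end{problem}

Later work has kept the two kinds of results apart. Golshani and Shelah \cite{GS} and Goto \cite{Go} relate versions of (Iso) to cardinal invariants. L\"ucke and Thomas \cite{LT} apply Theorem \ref{shelah} to symmetric groups. L\"ucke and Shelah \cite{LS} construct ultrafilters for which (Prod) fails, assuming ${\rm cov}({\rm meagre})=\gc$. Our main theorem joins the two kinds.

\begin{theorem}\label{main}
Assume CH. There is a proper $\aleph_2$--cc forcing extension in which the following holds. Let $M_n,N_n$ $(n<\omega)$ be countable models in all of which one formula witnesses the strong independence property. Then {\rm (Prod)} holds for all non-principal ultrafilters $\cU,\cV$ on $\omega$.
\end{theorem}

In that universe two countable pseudofinite fields with isomorphic ultrapowers are isomorphic, and for the random graph $M$ we have ${\rm Aut}(M^\omega/\cU)={\rm Aut}(M)^\omega/\cU$ for every $\cU$. Both versions of Problem \ref{P2} are solved for models with the strong independence property:

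\begin{conclusion}\label{concl}
Let $M,N$ be countable models of one countable vocabulary, and let $M$ have the strong independence property. Each of the conditions in Problems \ref{P1}, \ref{P2}{\rm (A)} and \ref{P2}{\rm (B)} holds if and only if the reducts of $M$ and $N$ to some finite vocabulary are not isomorphic.
\end{conclusion}

The factors in Theorem \ref{main} are infinite. A different forcing handles finite factors which grow fast. (See Definition \ref{pattern} for $d$--independence.)

\begin{theorem}\label{finite}
Assume CH, and let $L_n$ $(n<\omega)$ be positive integers. There are integers $d_n$, where $d_n$ depends only on $\langle L_m:m<n\rangle$, and a proper $\aleph_2$--cc forcing extension in which the following holds. Let $M_n,N_n$ have at most $L_n$ elements, and let one formula define a $d_n$--independent relation in $M_n$ and in $N_n$, for every $n$. If $\cU,\cV$ are non-principal and $F:\prod_nM_n/\cU\to\prod_nN_n/\cV$ is an isomorphism, then $\cU=\cV$ and $F$ is a product isomorphism.
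\end{theorem}

Hence one pair of sequences of fields can answer $(*)$ for every ultrafilter (Conclusion \ref{jarden}). Some restriction on finite factors is unavoidable, because a part of (Iso) does not need CH.

\begin{theorem}[ZFC]\label{zfc}
For every non-principal ultrafilter $\cW$ on $\omega$ there is an ultrafilter $\cU$ on $\omega\times\omega$, with first projection $\cW$, such that {\rm (Iso)} holds for $\cU$--ultraproducts of finite models whose sizes are bounded on each column $\{m\}\times\omega$.
\end{theorem}

It follows that the conclusion of Theorem \ref{shelah}, as it stands, can never hold for all ultrafilters, and that Problems \ref{P1} and \ref{P2} have different answers in general (Conclusion \ref{limits}). We do not solve these problems for arbitrary theories.

A word on the method. In \cite{ShIII} an unwanted isomorphism is destroyed by a suitable choice of the ultrafilter. We have no say in that choice. Instead, in \S2 we use the Laver property to describe continuously the images under $F$ of a perfect family of internal sets. In \S3 we apply this description to singletons and make $F$ definable. The main obstacle is that $F$ is not known to preserve boundedness, so it might squeeze a large part of one model into an ultraproduct of finite subsets of the other. Theorem \ref{finite} is proved in \S4 and Theorem \ref{zfc} in \S5.

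Passing through a continuous description goes back to Shelah's work on automorphisms of ${\mathcal P}(\omega)/{\rm fin}$ \cite[Chapter IV]{Shf}; for reduced products see \cite{DFV}. Silver conditions are played against an arbitrary ultrafilter, along a partition into intervals, by Chodounsk\'y and Guzm\'an \cite{CG}. The forcing in \S4 is an instance of the tree forcing of \cite[1.16]{ShI}, and its norm is a finite version of the bigness notion $\Gamma^{\rm ind}$ of \cite{ShIII}. The construction in \S5 adapts the use of independent functions in \cite{Sh13}; a consistency result for all finite models is \cite[Theorem 1.1(ii)]{ShI}.

\begin{notation}
\begin{enumerate}
\item Ultrafilters are non-principal. The ground model is $\bV$, and names carry a dot.
\item We write $\cU\le_{\rm RK}\cV$ if $f(\cV)=\cU$ for some $f:\omega\to\omega$. We use two classical facts \cite[\S9]{CN}. If $f(\cU)=\cU$, then $f$ is the identity on a set in $\cU$. If $\cU\le_{\rm RK}\cV\le_{\rm RK}\cU$, then a permutation of $\omega$ takes $\cU$ to $\cV$.
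\item In proving Theorems \ref{main} and \ref{finite} we may forget all the structure except the relation defined by the given formula. It is called $R$ in every model.
\end{enumerate}
\end{notation}

\section{Independence and internal sets}

\begin{definition}\label{pattern}
Let $R$ be a binary relation on a non-empty set $X$.
\begin{enumerate}
\item A \emph{pattern} is a finite partial function $t$ from $X$ to $2$. An element $x$ \emph{realizes} $t$ if $a\R x\Leftrightarrow t(a)=1$ for all $a\in\Dom(t)$.
\item $(X,R)$ is \emph{$d$--independent} if every pattern of size at most $d$ is realized. It is \emph{independent} if this holds for all $d$.
\item An element $x$ \emph{separates} $a$ and $a'$ if exactly one of $a\R x$, $a'\R x$ holds. A set separates them if one of its members does.
\end{enumerate}
\end{definition}

Thus the strong independence property says that some formula defines an independent relation. Counting patterns gives the following.

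\begin{observation}\label{count}
\begin{enumerate}
\item If $(X,R)$ is $d$--independent, then $|X|\ge 2^d$, and a pattern of size $s\le d$ has at least $2^{d-s}$ realizations.
\item If $Y\subseteq X$ is finite and $|X|>2^{|Y|}$, then $Y$ fails to separate some two distinct elements.
\end{enumerate}
\end{observation}

\begin{example}[Compare \cite{Du}]\label{fields}
In a field of characteristic other than $2$, let $a\R x$ say that $a+x$ is a non-zero square. In characteristic $2$ let it say $(\exists z)\,(a+x)(z^2+z)=1$. This relation is independent in every pseudofinite field. Indeed, let $a_1,\dots,a_r$ be distinct. In the first case take a non-square $\varepsilon$ and the equations $z_i^2=\varepsilon_i(a_i+x)\ne0$, where $\varepsilon_i\in\{1,\varepsilon\}$. In the second take $\varepsilon$ not of the form $z^2+z$ and the equations $z_i^2+z_i=\varepsilon_i+1/(a_i+x)$, where $\varepsilon_i\in\{0,\varepsilon\}$. By Kummer or Artin--Schreier theory these define an absolutely irreducible curve, which therefore has a rational point.

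Infinite ultraproducts of finite fields are pseudofinite. So, for each $d$, all large enough finite fields are $d$--independent.
\end{example}

\begin{definition}
Let $M=\prod_nM_n/\cU$.
\begin{enumerate}
\item A set, relation or function is \emph{internal} if it is an ultraproduct of sets, relations or functions.
\item A subset of $M$ is \emph{bounded} if it is included in some $\prod_nA_n/\cU$ with all $A_n$ finite.
\item An \emph{internal colouring} of $M$ is an ultraproduct of functions on the $M_n$, each with finite range. It \emph{measures} a set $X\subseteq M$ if $X$ is a union of its colour classes.
\end{enumerate}
\end{definition}

A set measured by an internal colouring need not be internal; for instance, every bounded set is measured by one. For $\cU=\cV$, the product isomorphisms are the internal ones. We apply {\L}o\'s's theorem to internal objects without comment. The size of a bounded internal set is a member of $\omega^\omega/\cU$.

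\section{The forcing notion}

Assume $\bV\models{\rm CH}$. Both of our extensions come from countable support iterations $\langle\bbP_\alpha:\alpha\le\omega_2\rangle$ of proper forcing notions of size continuum. Let $\bV_\alpha$ be the extension by $\bbP_\alpha$. We use the standard facts about such iterations \cite{Shf,BJ}: $\bbP_{\omega_2}$ is proper and $\aleph_2$--cc; CH holds in $\bV_\alpha$ for $\alpha<\omega_2$; no real appears for the first time at a stage of uncountable cofinality; and over $\bV_\alpha$ the rest of the forcing, called the \emph{tail}, is equivalent to the countable support iteration of the remaining iterands.

\begin{lemma}\label{reflect}
Let $\dot f$ be a $\bbP_{\omega_2}$--name for a function from reals to reals. There are arbitrarily large limit ordinals $\delta<\omega_2$ such that, in $\bV_\delta$, for each real $r$ there is a real $r'$ for which the tail forces $\dot f(r)=r'$. The same holds for finitely many functions together.
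\end{lemma}

\begin{proof}
For $\alpha<\omega_2$ take $\aleph_1$ names which are forced to list the reals of $\bV_\alpha$. By the chain condition there is $\alpha'<\omega_2$ such that their images under $\dot f$ are forced to equal $\bbP_{\alpha'}$--names. Any $\delta$ of cofinality $\omega_1$ which is closed under $\alpha\mapsto\alpha'$ works.
\end{proof}

\begin{definition}\label{iteration}
\begin{enumerate}
\item Partition $\omega$ into infinite sets $\Lambda_{n,l}$ $(n,l<\omega)$ with $\min\Lambda_{n,l}\ge n$. Put $\Lambda_n=\bigcup_l\Lambda_{n,l}$.
\item A condition in $\bbS$ is a partial function $p$ from $\omega$ to $2$ such that every $\Lambda_{n,l}\setminus\Dom(p)$ is infinite. Extensions are stronger. The members of $\omega\setminus\Dom(p)$ are \emph{free}, and $[p]=\{s\in2^\omega:p\subseteq s\}$.
\item $\bbM$ is Mathias forcing. A condition $(v,H)$ says that the generic set $\mu$ satisfies $v\subseteq\mu\subseteq v\cup H$. We write $\mu(n)$ for the $n$th member of $\mu$.
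\item In \S\S2--3 the iteration uses $\bbS$ at even stages and $\bbM$ at odd stages.
\end{enumerate}
\end{definition}

The forcing $\bbS$ is the full product of countably many copies of Silver forcing. By the usual fusion it is proper and has the Sacks property, and every name for a member of $\omega^\omega$ is, on a dense set of conditions $p$, given by a continuous function on $[p]$ of the generic real. In $\bbM$ a name with finitely many possible values can be decided without changing the stem, and $\langle\mu(n):n<\omega\rangle$ dominates the ground model.

Both forcing notions have the Laver property, hence so does every tail \cite[\S6.3]{BJ}. That is, if $\langle Z_m:m<\omega\rangle\in\bV_\alpha$ is a sequence of finite sets and $z\in\prod_mZ_m$ is in $\bV_{\omega_2}$, then $\bV_\alpha$ contains a sequence of sets $Z'_m$ with $|Z'_m|\le2^m$ and $z(m)\in Z'_m$ for all $m$.

\begin{definition}
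\begin{enumerate}
\item A \emph{simple family} assigns to every $s\in2^\omega$ sets $A_n(s)\subseteq\omega$ $(n<\omega)$ so that, for each $n$ and $a$, the statement $a\in A_n(s)$ either does not depend on $s$, or is equivalent to $s(j)=1$ for some fixed $j\ge n$.
\item A \emph{continuous colouring} on $p\in\bbS$ is a sequence $\pi$ of continuous functions $\pi_m$ on $[p]\times\omega$, each with a finite discrete range.
\end{enumerate}
Both kinds of objects are coded by reals.
\end{definition}

\begin{lifting}\label{lift}
In $\bV_{\omega_2}$, let $M_n,N_m$ be independent structures with universe $\omega$, and let $F:\prod_nM_n/\cU\to\prod_mN_m/\cV$ be an isomorphism. For every simple family there are $p\in\bbS$ and a continuous colouring $\pi$ on $p$ such that, for all $s\in[p]$,
\[\prod_m\pi_m(s,\cdot)/\cV\quad\mbox{measures}\quad F\Big[\prod_nA_n(s)/\cU\Big].\]
\end{lifting}

\begin{proof}
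Suppose not. Then every pair $(p,\pi)$ has a \emph{counterexample}. This consists of $s_0\in[p]$, functions $a,a',b,b'\in\omega^\omega$, and sets $X\in\cU$, $Y\in\cV$, such that $F(a/\cU)=b/\cV$, $F(a'/\cU)=b'/\cV$, and
\begin{align}
a(n)\in A_n(s_0),\quad a'(n)\notin A_n(s_0)&\qquad\mbox{for }n\in X,\label{ce1}\\
\pi_m(s_0,b(m))=\pi_m(s_0,b'(m))&\qquad\mbox{for }m\in Y.\label{ce2}
\end{align}
Apply Lemma \ref{reflect} to names for a function choosing counterexamples and for the characteristic functions of $\cU$ and $\cV$. Take $\delta$ so large that the structures and the simple family are in $\bV_\delta$, and that our assumptions are forced by a condition in the generic filter of $\bbP_\delta$. We work over $\bV_\delta$. Let $s$ and $\mu$ be the generic objects added at stages $\delta$ and $\delta+1$.

\smallskip
\noindent{\sc Step 1: The tail.}
In $\bV_{\omega_2}$, use independence to choose $x(n)\in M_n$ with
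\begin{equation}\label{defx}
c\R x(n)\ \Leftrightarrow\ c\in A_n(s)\qquad\mbox{for all }c<\mu(n).
\end{equation}
Let $y/\cV=F(x/\cU)$. By the Laver property, the set $\{c<\mu(m):c\R y(m)\}$ is among $2^m$ candidates, and the sequence of lists of candidates is in $\bV_{\delta+2}$. Colour each $c$ by the set of indices of the candidates containing it. This gives a sequence of functions $\rho_m:\omega\to2^{2^m}$ in $\bV_{\delta+2}$ with
\begin{equation}\label{defrho}
c,c'<\mu(m)\ \mbox{ and }\ \rho_m(c)=\rho_m(c')\quad\Longrightarrow\quad\big(c\R y(m)\Leftrightarrow c'\R y(m)\big).
\end{equation}
Fix $\bbS*\dot\bbM$--names $\dot\rho$ for such a sequence and $\dot r$ for a condition in the tail over $\bV_{\delta+2}$ which forces (\ref{defrho}).

\smallskip
\noindent{\sc Step 2: The Mathias real.}
Work in $\bV_{\delta+1}$. Deciding finitely many values at a time and diagonalizing, find $H=\{h_0<h_1<\dots\}$ such that
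\[(v,\{h_{l+1},h_{l+2},\dots\})\mbox{ decides }\dot\rho_m(c)\quad\mbox{if }v\subseteq\{h_0,\dots,h_l\}\mbox{ and }m,c\le h_l.\]
The value decided does not depend on $l$; call it $\rho^v_m(c)$. Put
\[\sigma_m(c)=\langle\rho_m^{v\cap H}(c):v\subseteq m\rangle.\]
The values of $\sigma_m$ lie in a finite set which depends only on $m$.

\smallskip
\noindent{\sc Step 3: The Silver real.}
In $\bV_\delta$ choose $p\in\bbS$, continuous functions $\sigma_m(\cdot,\cdot)$ on $[p]\times\omega$ with values in those finite sets, and $g\in\omega^\omega$, such that $p$ forces
\[\dot\sigma_m(c)=\sigma_m(\dot s,c)\quad\mbox{and}\quad\dot H\cap[k,g(k))\ne\emptyset\qquad\mbox{for all }m,c,k.\]
For $s'\in[p]$ and $u\in2^m$, let $s'_u$ result from $s'$ by writing $u(j)$ at each free $j<m$. Define
\[\pi_m(s',c)=\langle\sigma_m(s'_u,c):u\in2^m\rangle.\]
Then $\pi$ is a continuous colouring on $p$. The function $\pi_m(s',\cdot)$ does not depend on $s'\rs m$, and its classes refine those of $\sigma_m(s',\cdot)$. By the choice of $\delta$, there is $(s_0,a,a',b,b',X,Y)$ \emph{in $\bV_\delta$} which is forced to be a counterexample for $(p,\pi)$.

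\smallskip
\noindent{\sc Step 4: Imitating the counterexample.}
Still in $\bV_\delta$, choose $0=k_0<k_1<\dots$ so that the intervals $J_i=[k_i,k_{i+1})$ satisfy the following. Clause (i) is possible as $[p]$ is compact and the family is simple.
\begin{enumerate}
\item[(i)] For $m\in J_i$ and $s'\in[p]$, the colours $\pi_m(s',b(m))$, $\pi_m(s',b'(m))$ and the truth values of $a(m)\in A_m(s')$, $a'(m)\in A_m(s')$ depend only on $s'\rs[m,k_{i+2})$.
\item[(ii)] For $m\in J_i$ we have $g(\max\{m,b(m),b'(m)\})\le k_{i+2}$.
\item[(iii)] $g(k_i)\le k_{i+1}$, and $J_i$ meets $\Lambda_{n,l}\setminus\Dom(p)$ for all $n,l\le i$.
\end{enumerate}
Each of $\cU,\cV$ contains the union of the $J_i$ over exactly one residue class modulo $5$, and these two classes are known in $\bV_\delta$. So there is a residue $e$ such that
\[T=\bigcup\{J_i:i\equiv e\mbox{ or }i+1\equiv e\pmod 5\}\]
is forced to belong to neither ultrafilter. Let $W=\bigcup\{J_i:i\equiv e\pmod5\}$. By (iii),
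\[\big(\,p\cup s_0\rs(\omega\setminus W),\ \ (\emptyset,\dot H\cap W),\ \ \dot r\,\big)\]
is a condition. Take a generic filter containing it.

Let $m\in J_i\setminus T$. The interval $[m,k_{i+2})$ misses $W$. Hence $s$ agrees with $s_0$ on this interval, and $\mu$ misses it. By (ii) the interval contains some $h_l\ge\max\{m,b(m),b'(m)\}$. Thus, for $v=\mu\cap m$, the condition $(v,\{h_{l+1},h_{l+2},\dots\})$ is in the Mathias generic filter, and $\rho_m$ agrees with $\rho^v_m$ at $b(m)$ and at $b'(m)$. If also $m\in Y$, then (i) and (\ref{ce2}) give $\pi_m(s,b(m))=\pi_m(s,b'(m))$. Therefore $\sigma_m(b(m))=\sigma_m(b'(m))$, and so $\rho_m(b(m))=\rho_m(b'(m))$.

Since $\mu$ dominates $b$ and $b'$, and $Y\setminus T\in\cV$, it follows from (\ref{defrho}) that $y/\cV$ does not separate $b/\cV$ and $b'/\cV$. On the other hand, by (i), (\ref{ce1}) and (\ref{defx}), $x(n)$ separates $a(n)$ and $a'(n)$ for all but finitely many $n\in X\setminus T$. So $x/\cU$ separates $a/\cU$ and $a'/\cU$. This contradicts the assumption that $F$ is an isomorphism.
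\end{proof}

\section{Definability}

\begin{hypothesis}
We work in $\bV_{\omega_2}$. The structures $M_n,N_m$ are independent with universe $\omega$, and $F$ is an isomorphism from $M=\prod_nM_n/\cU$ onto $N=\prod_mN_m/\cV$.
\end{hypothesis}

The hypothesis is symmetric, so whatever we prove about $F$ holds for $F^{-1}$. Lemma \ref{lift} is the only property of the universe which will be used.

\begin{lemma}\label{retract}
\begin{enumerate}
\item $\cU\le_{\rm RK}\cV$.
\item If $\cU=\cV$, then there are $a_0,a_1\in M$, an internal set $C\subseteq M$ and an internal function $g:N\to M$ such that
\begin{enumerate}
\item[(a)] $g(F(c))=c$ for all $c\in C$,
\item[(b)] $C$ separates every $a\notin\{a_0,a_1\}$ from every other element of $M$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
List all patterns on $\omega$ as $\langle t_l:l<\omega\rangle$. For $j\in\Lambda_{n,l}$ choose $c_j$ realizing $t_l$ in $M_n$, in such a way that $j\mapsto c_j$ is one-to-one on each $\Lambda_n$. Apply Lemma \ref{lift} to the simple family
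\[A_n(s)=\{c_j:j\in\Lambda_n,\ s(j)=1\}\]
to get $p$ and $\pi$. For a set $S$ of free coordinates, let $s^S\in[p]$ have value $1$ on $S$ and $0$ on the other free coordinates. Put
\[\chi_m(S,b)=\big(\pi_m(s^S,b),\ \pi_m(s^\emptyset,b)\big).\]
Since $A_n(s^S)\setminus A_n(s^\emptyset)=\{c_j:j\in S\cap\Lambda_n\}$, we have:
\begin{enumerate}
\item[$(\circledast)_1$] $\prod_m\chi_m(S,\cdot)/\cV$ measures $F\big[\prod_n\{c_j:j\in S\cap\Lambda_n\}/\cU\big]$.
\end{enumerate}

We choose integers $\beta_0<\beta_1<\dots$ and free coordinates $j_0<j_1<\dots$, in the order $\beta_0,j_0,\beta_1,j_1,\dots$. We demand that every $\Lambda_{n,l}$ contain some $j_i$, and that for all $m\le i$ and $S_0\subseteq\{j_0,\dots,j_{i-1}\}$:
\begin{enumerate}
\item[(i)] every $b\ge\beta_i$ is in an infinite class of $\chi_m(S_0,\cdot)$;
\item[(ii)] for every $b\in[\beta_i,\beta_{i+1})$ there is $b'\ne b$ such that $\chi_m(S,b)=\chi_m(S,b')$ whenever $S\cap j_{i+1}=S_0$.
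\end{enumerate}
Any large $\beta_i$ satisfies (i), as there are finitely many colourings and finitely many colours. Once $\beta_{i+1}$ is chosen, (i) supplies for each of the finitely many triples $(m,S_0,b)$ in (ii) an element $b'$ which works for $S=S_0$. By continuity, any large $j_{i+1}$ then satisfies (ii).

Let $\lambda(b)=i$ for $b\in[\beta_i,\beta_{i+1})$, and $\lambda(b)=0$ for $b<\beta_0$. Let $\nu(i)$ be the $n$ with $j_i\in\Lambda_n$. Clause (ii) gives:
\begin{enumerate}
\item[$(\circledast)_2$] if $S\subseteq\{j_i:i<\omega\}$, $b\ge\beta_m$, and $b$ is alone in its $\chi_m(S,\cdot)$--class, then $j_{\lambda(b)}\in S$.
\end{enumerate}

Let $C^0=\prod_n\{c_{j_i}:\nu(i)=n\}/\cU$. Every pattern on $M$ is realized in $C^0$. Let $B=\prod_m[0,\beta_m)/\cV$. By Observation \ref{count}(2), there are distinct $b_0,b_1\in N$ which $B$ does not separate. Put $a_0=F^{-1}(b_0)$, $a_1=F^{-1}(b_1)$ and
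\[C=\{c\in C^0:a_0\R c\mbox{ and not }a_1\R c\}.\]
This set is internal and satisfies (b); in particular it is not empty. Every member of $F[C]$ separates $b_0$ and $b_1$, so $F[C]\cap B=\emptyset$.

Take $c\in C$. Represent it as $\langle c_{j_{\iota(n)}}:n<\omega\rangle$ with $\nu(\iota(n))=n$, and let $F(c)=b/\cV$. For $X\in\cU$ put $S=\{j_{\iota(n)}:n\in X\}$. For this $S$ the set measured in $(\circledast)_1$ is $\{F(c)\}$. So for $\cV$--almost all $m$, the number $b(m)$ is alone in its $\chi_m(S,\cdot)$--class. Also $b(m)\ge\beta_m$ for $\cV$--almost all $m$. By $(\circledast)_2$,
\begin{equation}\label{rk}
\{m:\lambda(b(m))\in\iota[X]\}\in\cV\qquad\mbox{for every }X\in\cU.
\end{equation}
Hence $f(m)=\nu(\lambda(b(m)))$ maps $\cV$ to $\cU$, which proves (1).

Now let $\cU=\cV$. Then $f(m)=m$ for $\cU$--almost all $m$. Together with (\ref{rk}) for $X=\omega$, this yields $\lambda(b(m))=\iota(m)$ for $\cU$--almost all $m$. So the ultrapower $g$ of the function $k\mapsto c_{j_{\lambda(k)}}$ sends $F(c)$ to $c$. It does not depend on $c$, and (a) follows.
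\end{proof}

\subsection*{The proof of Theorem \ref{main}}
Apply Lemma \ref{retract}(1) to $F$ and to $F^{-1}$. After permuting the indices of the $N_m$, we may assume $\cU=\cV$. We have to show that $F$ is internal.

Take $a_0,a_1,C,g$ from Lemma \ref{retract}(2). By Lemma \ref{lift} for a constant family, some internal colouring measures $F[C]$. Let $\langle D_i:i\in I\rangle$ be its colour classes, indexed by the bounded internal set $I$ of colours which occur. Thus $F[C]=\bigcup_{i\in J}D_i$ for some $J\subseteq I$, which is not yet known to be internal. For $a\in M$ and $b\in N$ let
\[I(a,b)=\{i\in I:(\forall y\in D_i)\,(a\R g(y)\Leftrightarrow b\R y)\}.\]
This is an internal family of subsets of $I$. By clause (a), $J\subseteq I(a,b)$ says that $C$ does not separate $a$ and $F^{-1}(b)$. So clause (b) gives
\begin{equation}\label{match}
J\subseteq I(a,b)\ \Longleftrightarrow\ b=F(a)\qquad\mbox{for }a\notin\{a_0,a_1\}.
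\end{equation}

\emph{$F$ preserves boundedness.} Let $\Phi(a)$ be the set of those $b$ for which $I(a,b')\ne I(a,b)$ whenever $b'\ne b$. The family $\Phi$ is internal, and $|\Phi(a)|\le2^{|I|}$. By (\ref{match}), $F(a)\in\Phi(a)$ for $a\notin\{a_0,a_1\}$. Hence $F$ maps bounded sets to bounded sets. By symmetry, so does $F^{-1}$.

\emph{$J$ is internal.} Choose representatives $b_i\in D_i$ internally. They form a bounded set, so their preimages lie in a bounded internal set $A\subseteq M$. As each $M_n$ is independent, there is $x\in M$ with $a\R x\Leftrightarrow a\in C$ for all $a\in A$. Then $J=\{i\in I:b_i\R F(x)\}$.

Now (\ref{match}) is an internal definition of $F$ outside two points. So $F$ is internal.\qed

\subsection*{The proof of Conclusion \ref{concl}}
The condition in Problem \ref{P2}(B) implies that in \ref{P2}(A), which implies that in Problem \ref{P1}. If all the finite reducts are isomorphic, let $F_n:M\to N$ be an isomorphism for the first $n$ symbols. Then $\prod_nF_n/\cU$ is an isomorphism, for every $\cU$ in every extension.

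Suppose instead that some pair of finite reducts is not isomorphic. This is a $\Pi^1_1$ statement, so it persists in forcing extensions. Force CH, and then force as in Theorem \ref{main}. If $M^\omega/\cU\cong N^\omega/\cV$ there, then $M\equiv N$, so the same formula witnesses the strong independence property in both. The isomorphism is therefore a product isomorphism, and all finite reducts are isomorphic, a contradiction.\qed

\section{Finite factors}

Here we prove Theorem \ref{finite}. The model theoretic part comes first.

\begin{lemma}\label{degree}
Let $M,N$ be $\cU$--ultraproducts and let $k\in\omega^\omega/\cU$ be non-standard. Suppose that $M$ is internally $d$--independent, where $d=2^{2^k}-7$. Let $F:M\to N$ be an isomorphism whose graph is included in an internal relation $Z$ with $|Z(a)|\le k$ and $|Z^{-1}(b)|\le k$ for all $a,b$. Then $F$ is internal.
\end{lemma}

\begin{proof}
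Call an internal set \emph{small} if its size is at most $s=(4k^2)^{k+2}$. Note that $k^2s\le d$ and $k^2s<2^{d-s}$. In this proof patterns are internal and may have non-standard size.

\emph{If $A\subseteq M$ is small, then $F[A]$ is internal.} Choose $x$ with $a\R x\Leftrightarrow a\in A$ for all $a\in Z^{-1}[Z[A]]$. Then $F[A]=\{b\in Z[A]:b\R F(x)\}$.

\emph{If $A$ is small, then $F\rs A$ is internal.} By internal recursion choose $c_a$ $(a\in A)$ so that $\{a'\in A:a'\R c_a\}=\{a\}$ and the sets $Z(c_a)$ are pairwise disjoint. Each step has at least $2^{d-s}$ candidates, of which at most $k^2s$ are excluded. Let $C=\{c_a:a\in A\}$. Then $F(c_a)$ is the only member of $F[C]\cap Z(c_a)$, and $F(a)$ is the only $b\in F[A]$ with $b\R F(c_a)$.

A \emph{state} is an internal pair $(f,t)$, where $f\subseteq Z$ is a function and $t$ is a pattern with domain $\Dom(f)$. Put
\[Z_f(x)=\{y\in Z(x):(\forall a\in\Dom(f))\,(a\R x\Leftrightarrow f(a)\R y)\}.\]
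Say that $b$ \emph{fits} $a$ if for every $x$ realizing $t$ there is $y\in Z_f(x)$ with $a\R x\Leftrightarrow b\R y$. If $f\subseteq F$, then $F(x)\in Z_f(x)$ for all $x$, so $F(a)$ fits $a$. The state is \emph{terminal} if at most one element fits each $a\notin\Dom(f)$.

We build an internal tree of states with root $(\emptyset,\emptyset)$. At a non-terminal state $(f,t)$ of depth less than $k$, fix $a\notin\Dom(f)$ and distinct $b_1,b_2$ which fit it. Its children are all the states $(f\cup\{(a,b),(a',b')\},t')$ with $b'\in\{b_1,b_2\}$, $t'\supseteq t$ and $t'(a)\ne t'(a')$. There are at most $4k^2$ of them. If $(f',t')$ is such a child and $x$ realizes $t'$, then some $y\in Z_f(x)$ satisfies $b'\R y\Leftrightarrow a\R x$, and this $y$ is not in $Z_{f'}(x)$. So at depth $i$ we have $|\Dom(f)|\le2i$, and $|Z_f(x)|\le k-i$ for all $x$ realizing $t$.

The union of the domains of all states in the tree is small. Hence the set of those states in the tree with $f\subseteq F$ is internal, and it has a member $(f,t)$ of maximal depth. This depth is less than $k$, since some $x$ realizes $t$ and $F(x)\in Z_f(x)$. The state is terminal, for otherwise we could choose $b'\in\{b_1,b_2\}$ different from $F(a)$, and $b=F(a)$, $a'=F^{-1}(b')$ would give a child included in $F$. So for $a\notin\Dom(f)$, $F(a)$ is the only element which fits $a$. This is an internal definition.
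\end{proof}

\subsection*{The forcing}
By recursion on $n$ define
\begin{gather*}
K_n=(n+2)\prod_{m<n}|X_m|,\qquad w_n=2^{K_n^{n+1}}+1,\qquad T_n={}^{w_n}2,\qquad B_n={}^{w_n}L_n,\\
C_n=2^{|T_n|}\prod_{m<n}|\cS_m|,\qquad k_n=K_nC_n^n,\qquad d_n=2^{2^{k_n}}.
\end{gather*}
Here $\cS_n$ is the set of functions from $B_n$ to ${\mathcal P}(T_n)$, and $X_n$ is the product of the universes of all $d_n$--independent structures $(\ell,R)$ with $\ell\le L_n$. Note that $d_n$ depends only on $\langle L_m:m<n\rangle$. We may assume that such structures exist for every $n$, since otherwise there is nothing to prove.

Let $P_n$ be the disjoint union of the same universes. For $a\in P_n$ and $x\in X_n$, let $a\R x$ mean that $a$ is related to the component of $x$ in the structure to which $a$ belongs. Every pattern on $P_n$ of size at most $d_n$ is realized in $X_n$.

\begin{definition}
\begin{enumerate}
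\item A pattern $t$ on $P_n$ \emph{witnesses that $Y\subseteq X_n$ is $r$--big} if $|t|+r\le C_n^n$ and every pattern $t'\supseteq t$ with $|t'|\le|t|+r$ is realized in $Y$. For $Y\ne\emptyset$, $\nor(Y)$ is the largest $e$ such that $Y$ is $C_n^e$--big, and is $0$ if there is none. Thus $\nor(X_n)=n$. Sets said to have a norm are understood to be non-empty.
\item A condition in $\bbQ$ is a non-empty tree $p\subseteq\bigcup_n\prod_{m<n}X_m$ without maximal nodes such that $\min\{\nor_p(v):v\in p,\ |v|=n\}\to\infty$. Here $\nor_p(v)$ is the norm of $\{x:v^\frown x\in p\}$. Subtrees are stronger, and $p_v$ consists of the nodes comparable with $v$.
\item $p$ is a \emph{$(u,e)$--condition} if $p=p_u$ and $\nor_p(v)\ge e$ for all nodes $v\supseteq u$.
\item $p$ \emph{settles} a dense open set $O$ if, on some level, $p_v\in O$ for all nodes $v$. It \emph{reads} a name $\dot\sigma$ for a member of $\prod_n\cS_n$ \emph{from level $l$} if $p_v$ decides $\dot\sigma\rs|v|$ for all nodes $v$ with $|v|\ge l$.
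\end{enumerate}
\end{definition}

\begin{lemma}\label{big}
\begin{enumerate}
\item If $Y$ is divided into at most $C_n$ parts, then some part has norm at least $\nor(Y)-1$.
\item Let $t$ witness that $Y$ is $C_n^e$--big, where $e\ge1$, and let $a\notin\Dom(t)$ and $a'\ne a$. Then the members of $Y$ which separate $a$ and $a'$ form a set of norm at least $e-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $e=\nor(Y)\ge1$, with witness $t$. If no part is $C_n^{e-1}$--big, then for each part in turn we can add at most $C_n^{e-1}$ points to the pattern so that it is not realized in that part. The resulting extension of $t$ has at most $C_n^e$ new points and is not realized in $Y$, a contradiction.

(2) Extend $t$ by at most two points so that $a$ and $a'$ get different values, and use $C_n^e-2\ge C_n^{e-1}$.
\end{proof}

\begin{lemma}\label{read}
Let $e\ge1$, let $p$ be a $(u,e+2)$--condition, let $O$ be dense open, and let $\dot\sigma$ name a member of $\prod_n\cS_n$. Then some $(u,e)$--condition $q\subseteq p$ settles $O$ and reads $\dot\sigma$ from level $0$.
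\end{lemma}

\begin{proof}
Call a node $v\supseteq u$ good if some $(v,e+1)$--condition included in $p$ settles $O$. If the good successors of $v$ have norm at least $e+1$, then $v$ is good. So by Lemma \ref{big}(1), the bad successors of a bad node $v$ have norm at least $\nor_p(v)-1$. If $u$ were bad, there would thus be a condition included in $p$ whose nodes above $u$ are all bad. Strengthen it to lie in $O$. Every sufficiently long node of the result is good, a contradiction. So $u$ is good.

Repeat this argument above all nodes of higher and higher levels, with larger and larger $e$. The fusion is a $(u,e+1)$--condition $p'$ which settles $O$ and, for every $l$, settles the set of conditions deciding $\dot\sigma\rs l$.

Fix $l$, and a level above $l$ and $|u|$ on which $p'$ decides $\dot\sigma\rs l$. Prune $p'$ downwards from that level to $u$, so that the tree above each node $v\supseteq u$ decides $\dot\sigma\rs\min(l,|v|)$. At $v$ there are at most $C_{|v|}$ possible values, so each norm drops by at most $1$. Call the result $q^l$. A subsequence of the $q^l$ converges level by level to a $(u,e)$--condition $q$. For $v\in q$ with $v\supseteq u$, the value of $\dot\sigma\rs|v|$ is decided on some level of $p'$ above $v$. Up to that level $q$ agrees with some $q^l$ with $l\ge|v|$. So $q_v$ decides this value. For nodes below $u$ use $q_v=q_u$.
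\end{proof}

We use the following preservation theorem of Shelah, in the form proved by Goldstern and Kellner \cite[Theorem 2.4]{GK}. Let $\sqsubseteq_m$ $(m<\omega)$ be increasing arithmetical relations on reals whose union has a closed domain $\cC$. Assume that each set $\{f:f\sqsubseteq_m\eta\}$ is closed. Say that $\eta$ \emph{covers} $\gN$ if every $f\in\cC\cap\gN$ satisfies $f\sqsubseteq_m\eta$ for some $m$, and assume that every countable set is covered by some $\eta$. A forcing notion is \emph{preserving} if the following holds for countable $\gN\prec H(\chi)$ containing it.
\begin{quote}
Let $\eta$ cover $\gN$, let $\dot f_1,\dots,\dot f_r\in\gN$ name members of $\cC$, and let $\langle p_j:j<\omega\rangle\in\gN$ be successively stronger conditions with $p_j\Vdash\dot f_i\rs j=f_i\rs j$. Then some $\gN$--generic $q$ stronger than $p_0$ forces that $\eta$ covers $\gN[\dot G]$, and that $\dot f_i\sqsubseteq_m\eta$ whenever $f_i\sqsubseteq_m\eta$.
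\end{quote}
The theorem says that a countable support iteration of proper preserving forcing notions has a dense subset which is preserving.

Call $\sigma\in\prod_n\cS_n$ \emph{$e$--thin} if $|\sigma_n(\gamma)|\le K_n^e$ for all $n$ and $\gamma\in B_n$. Our $\cC$ is the set of pairs $(e,\sigma)$ with $\sigma$ being $e$--thin. For $\eta=(\beta,S)\in\prod_nB_n\times\prod_n{\mathcal P}(T_n)$ let
\[(e,\sigma)\sqsubseteq_m\eta\quad\mbox{iff}\quad\sigma_n(\beta(n))\subseteq S(n)\mbox{ for all }n\ge m.\]
These relations satisfy the assumptions above.

\begin{lemma}\label{pres}
$\bbQ$ is proper and preserving.
\end{lemma}

\begin{proof}
Fix $\gN$ and $\eta=(\beta,S)$ covering it. A \emph{thin name} is one which, for some fixed $e$, is forced to be $e$--thin. Pointwise unions of finitely many thin names are thin. Call $q$ \emph{safe for $\dot\sigma$ from level $j$} if each node $v$ of length $n\ge j$ has a set of successors $x$, of norm at least $\nor_q(v)-1$, for which $q_{v^\frown x}\Vdash\dot\sigma_n(\beta(n))\subseteq S(n)$. We first show:
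\begin{enumerate}
\item[$(\boxplus)$] Let $\dot\sigma\in\gN$ be a thin name, let $\langle r_j:j\ge j^*\rangle\in\gN$, and let each $r_j$ read $\dot\sigma$ from level $j$. Then, for all large $j$, $r_j$ is safe for $\dot\sigma$ from level $j$.
\end{enumerate}
Work in $\gN$. For $j^*\le j\le n$, $v\in r_j$ of length $n$, and $\gamma\in B_n$, use Lemma \ref{big}(1) to pick a value of $\dot\sigma_n(\gamma)$ which is forced by a set of successors of norm at least $\nor_{r_j}(v)-1$. Let $\sigma'_n(\gamma)$ be the union of these values over all $j$ and $v$. If $\dot\sigma$ is $e$--thin, this set has size at most $(n+1)K_n\cdot K_n^e\le K_n^{e+2}$. Since $\eta$ covers $\gN$, we have $(e+2,\sigma')\sqsubseteq_m\eta$ for some $m$. Every $j\ge\max(m,j^*)$ is as required.

Now let $\dot f_i,f_i,p_j$ be given. Passing to a subsequence in $\gN$, we may assume that $p_0$ forces $\dot f_i=(e_i,\dot\sigma^i)$ for $e_i$--thin names $\dot\sigma^i\in\gN$, and that $p_j$ decides $\dot\sigma^i\rs j$ in agreement with $f_i$. Let $\dot\tau^0$ be the pointwise union of the $\dot\sigma^i$. Choose pointwise increasing thin names $\dot\tau^0,\dot\tau^1,\dots$ in $\gN$ such that every thin name in $\gN$ is included in one of them. List the dense open sets in $\gN$ as $O_1,O_2,\dots$.

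In $\gN$ choose $r_j\subseteq p_j$ reading $\dot\tau^0$ from level $0$. By $(\boxplus)$ there is $j_0$ such that $q_0=r_{j_0}$ is safe for $\dot\tau^0$ from level $j_0$, and $f_i\sqsubseteq_{j_0}\eta$ for all $i$.

Suppose $q_{l-1}\in\gN$ is given. For each large $j$, apply Lemma \ref{read} in $\gN$ above each node of $q_{l-1}$ of length $j$, with $e=l$, $O_l$ and $\dot\tau^l$, and let $r_j$ be the union of the results. By $(\boxplus)$ there is $j_l>j_{l-1}$ such that $q_l=r_{j_l}$ is safe for $\dot\tau^l$ from level $j_l$. Note that $q_l\in\gN$ settles $O_l$, has the same nodes of length at most $j_l$ as $q_{l-1}$, and has norms at least $l$ from level $j_l$ on.

Take $\bigcap_lq_l$ and, at nodes with length in $[j_l,j_{l+1})$, keep only the successors which witness that $q_l$ is safe. The result $q$ is a condition, and it is $\gN$--generic. For each $l$ it forces $\dot\tau^l_n(\beta(n))\subseteq S(n)$ for all $n\ge j_l$. So it forces that $\eta$ covers $\gN[\dot G]$ and that $\dot f_i\sqsubseteq_{j_0}\eta$. Since $q\subseteq p_{j_0}$, it also forces that $\dot f_i$ and $f_i$ agree at all $n<j_0$. So $q$ is as required. Properness follows too, as every $\gN$ is covered.
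\end{proof}

\subsection*{The proof of Theorem \ref{finite}}
Iterate $\bbQ$ with countable support $\omega_2$ times; $\bV_\alpha$ now refers to this iteration. In $\bV_{\omega_2}$ let $M_n,N_n$ and $F:M\to N$ be as in the theorem. We may assume that the universes of the factors are integers $\le L_n$.

\begin{lemma}\label{capture}
There are sets $E_n\subseteq N_n$ with $|E_n|<w_n$, and functions $\Psi_n:N_n\to[M_n]^{\le k_n}$, such that: if $F(a/\cU)=b/\cV$ and $b(n)\notin E_n$ for all $n$, then $a(n)\in\Psi_n(b(n))$ for $\cU$--almost all $n$.
\end{lemma}

\begin{proof}
Suppose not. As in Lemma \ref{lift}, take a large $\delta$ given by Lemma \ref{reflect} for three functions: one choosing counterexamples $(a,b)$, one inducing $F^{-1}$ on representatives, and the characteristic function of $\cU$. Let $x(n)\in M_n$ be the $M_n$--component of the $n$th entry of the generic branch added at stage $\delta$. Let $y/\cV=F(x/\cU)$. For $\gamma\in B_n$ define $\tau_n(\gamma)\in T_n$ by
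\[\tau_n(\gamma)(i)=1\quad\mbox{iff}\quad\gamma(i)\in N_n\mbox{ and }\gamma(i)\R y(n).\]
The singletons $\{\tau_n(\gamma)\}$ form a $0$--thin sequence.

In $\bV_{\delta+1}$ take a countable $\gN$ containing a preserving dense subset of the tail and a name for $\tau$. List $\cC\cap\gN$ as $\langle(e_i,\sigma^i):i<\omega\rangle$, and put
\[\Sigma_n(\gamma)=\bigcup\{\sigma^i_n(\gamma):i\le n,\ e_i<n\}.\]
Then $|\Sigma_n(\gamma)|\le K_n^n$. For \emph{every} $\beta\in\prod_nB_n$ in $\bV_{\delta+1}$, the pair $(\beta,\langle\Sigma_n(\beta(n)):n<\omega\rangle)$ covers $\gN$. Hence:
\begin{enumerate}
\item[$(\otimes)$] for every such $\beta$, some condition in the tail forces $\tau_n(\beta(n))\in\Sigma_n(\beta(n))$ for all large $n$.
\end{enumerate}

In $\bV_\delta$ take $p\in\bbQ$ reading a name $\dot\Sigma$ for $\Sigma$ from level $0$. For $v\in p$ of length $n$ and $\gamma\in B_n$, choose a set $Y_{v,\gamma}$ of successors, of norm at least $\nor_p(v)-1$, which all force the same value $S_{v,\gamma}$ of $\dot\Sigma_n(\gamma)$. Let $t_{v,\gamma}$ witness the norm of $Y_{v,\gamma}$, with $t_{v,\gamma}=\emptyset$ if that norm is $0$. Put
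\[S_n(\gamma)=\bigcup_vS_{v,\gamma},\qquad D_n(\gamma)=\bigcup_v\Dom(t_{v,\gamma}).\]
Then $|S_n(\gamma)|\le K_n^{n+1}$ and $|D_n(\gamma)|\le k_n$.

Call $c\in N_n$ \emph{paired} if there are a one-to-one $\gamma:w_n\to N_n$ and $i\ne i'$ such that $\gamma(i)=c$ and every member of $S_n(\gamma)$ has the same value at $i$ and $i'$. For such $c$ fix $\gamma,i,i'$, call $\gamma(i')$ the \emph{partner} of $c$, and let $\Psi_n(c)=D_n(\gamma)\cap M_n$. Let $E_n$ be the set of unpaired elements, and let $\Psi_n(c)=\emptyset$ for these. Since $w_n>2^{K_n^{n+1}}$, every set of $w_n$ elements has a paired member. So $|E_n|<w_n$.

Let $(a,b)\in\bV_\delta$ be a counterexample for these $E_n,\Psi_n$. Let $\beta(n)$ be the tuple fixed for $b(n)$, and let $b'(n)$ be the partner of $b(n)$. Take $a'\in\bV_\delta$ for which $F(a'/\cU)=b'/\cV$ is forced. As $b/\cV\ne b'/\cV$, the set
\[X=\{n:a(n)\notin\Psi_n(b(n))\mbox{ and }a(n)\ne a'(n)\}\]
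is forced to be in $\cU$. Prune $p$ as follows. At a node $v$ of length $n$ keep only $Y_{v,\beta(n)}$. If $n\in X$ and this set has positive norm, keep only those of its members which separate $a(n)$ and $a'(n)$. By Lemma \ref{big}(2) each norm drops by at most $2$ in all, so we get a condition.

Force with it, and then with the condition given by $(\otimes)$. In the extension, $x(n)$ separates $a(n)$ and $a'(n)$ for all large $n\in X$. But $\tau_n(\beta(n))\in S_n(\beta(n))$ for all large $n$, so $y(n)$ does not separate $b(n)$ and $b'(n)$. This is a contradiction.
\end{proof}

Let $E=\prod_nE_n/\cV$. Suppose that $X\in\cU\setminus\cV$, and fix $b^*(n)\in N_n\setminus E_n$. Every member of $N\setminus E$ has a representative which avoids all the $E_n$ and agrees with $b^*$ on $X$. So $F^{-1}[N\setminus E]\subseteq\prod_n\Psi_n(b^*(n))/\cU$. By Observation \ref{count} the latter set fails to separate some two distinct elements of $M$. Their images are then separated only by members of $E$. But any two distinct elements of $N_n$ are separated by at least $2^{d_n-2}$ elements, which is more than $|E_n|$ for $n\ge1$. This contradiction shows that $\cU=\cV$.

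Now $\Psi=\prod_n\Psi_n/\cU$ satisfies $F^{-1}(b)\in\Psi(b)$ for $b\notin E$. By symmetry there are internal $E'\subseteq M$ and $\Phi$, with the same bounds, such that $F(a)\in\Phi(a)$ for $a\notin E'$. Choose distinct $a_0,a_1\in M$ not separated by $E'$, and distinct $a_2,a_3\in M$ whose images are not separated by $E$. Let $t$ be a pattern with domain $D=\{a_0,a_1,a_2,a_3\}$ such that $t(a_0)\ne t(a_1)$ and $t(a_2)\ne t(a_3)$. Let $M'$ be the set of realizations of $t$ outside $D$, and let $N'=F[M']$.

Both sets are definable with parameters, hence internal, and $M'\cap E'=N'\cap E=\emptyset$. Put $k=\langle k_n:n<\omega\rangle/\cU$. The structure $M'$ is internally $(2^{2^k}-7)$--independent, since a pattern on $M'$ of that size, together with $t$, has at least $8$ realizations in $M$. By Lemma \ref{degree} for
\[Z=\{(a,b)\in M'\times N':b\in\Phi(a)\mbox{ and }a\in\Psi(b)\},\]
the function $F\rs M'$ is internal. Finally, $M'$ separates every $a\notin D$ from every other element. So for such $a$, $F(a)$ is the only $b$ with $(\forall x\in M')(a\R x\Leftrightarrow b\R F(x))$. Hence $F$ is internal.\qed

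\begin{conclusion}\label{jarden}
There are sequences of primes $p_n,q_n$ for which the following is consistent. For every $\cU$, the fields $\prod_n\bbF_{p_n}/\cU$ and $\prod_n\bbF_{q_n}/\cU$ are elementarily equivalent and not isomorphic, and neither has a non-trivial automorphism. Fields obtained in this way from different ultrafilters are never isomorphic.
\end{conclusion}

\begin{proof}
Given $\langle L_m:m<n\rangle$, use Example \ref{fields} and the pigeonhole principle to choose primes $p_n<q_n$ whose fields are $d_n$--independent and agree on the first $n$ sentences. Put $L_n=q_n$ and apply Theorem \ref{finite}.
\end{proof}

\section{Back to ZFC}

There are a finitely additive probability measure $\mu$ on ${\mathcal P}(\omega)$ and stochastically independent functions $z_\xi:\omega\to\omega$ $(\xi<\gc)$ with $\mu(z_\xi=v)=2^{-v-1}$. To see this, identify $\omega$ with a countable dense subset of $\omega^{\gc}$, and let $z_\xi$ be the coordinate functions. Transfer the product measure to the algebra generated by the sets $\{z_\xi=v\}$, and extend it to ${\mathcal P}(\omega)$.

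Fix $\cW$. Call $A\subseteq\omega\times\omega$ \emph{positive} if $\mu(\{n:(m,n)\in A\})>0$ for $\cW$--almost all $m$. The other sets form a proper ideal.

\begin{lemma}\label{generic}
Let $\kappa<\gc$. For $\alpha<\kappa$ let $A^\alpha$ be positive, and let $P^\alpha_i\subseteq\omega$ $(i\in A^\alpha)$ be non-empty sets whose union over each column is finite. Then there is $z:\omega\times\omega\to\omega$ such that $\{i\in A^\alpha:z(i)\in P^\alpha_i\}$ is positive for all $\alpha$.
\end{lemma}

\begin{proof}
For each $\alpha$, and each column $m$ in which $A^\alpha$ has positive measure, choose $v$ such that
\[Y=\{n:(m,n)\in A^\alpha\mbox{ and }v\in P^\alpha_{(m,n)}\}\]
has positive measure. If $Y\cap\{z_\xi=v\}$ is null for $r$ different indices $\xi$, then $\mu(Y)\le(1-2^{-v-1})^r$. So each pair $(\alpha,m)$ has only finitely many such indices. Take $\xi$ different from all of them, and let $z(m,n)=z_\xi(n)$.
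\end{proof}

\subsection*{The proof of Theorem \ref{zfc}}
We may assume that all universes are integers and that all vocabularies are included in a fixed countable one. Then there are $\gc$ pairs of families $\langle M_i\rangle,\langle N_i\rangle$ to consider. List in order type $\gc$ all tasks consisting of such a pair, a choice of one of its two families, and a member of the product of that family. Write $\tv{\varphi}$ for the set of indices at which $\varphi$ holds, in the family indicated by the context.

We build an increasing family $\cA$ of positive sets, closed under finite intersections, starting from $\{\omega\times\omega\}$. To \emph{decide} some sets is to choose an ultrafilter of positive sets including $\cA$, to add to $\cA$ each of those sets or its complement accordingly, and to close under intersections. For each pair met so far and not discarded we keep a set $f\subseteq\prod_iM_i\times\prod_iN_i$ such that:
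\begin{enumerate}
\item[$(\oplus)$] for every formula $\varphi$ and all tuples $\bar a,\bar b$ matched by $f$, the family $\cA$ contains either both $\tv{\varphi(\bar a)}$ and $\tv{\varphi(\bar b)}$, or both complements.
\end{enumerate}
When a pair is first met, decide the truth sets of all sentences in both families. If $(\oplus)$ fails for $f=\emptyset$, discard the pair.

Suppose that the task is $a\in\prod_iM_i$; the other case is symmetric. Decide all sets $\tv{\varphi(a,\bar a)}$ with $\bar a$ from $\Dom(f)$. Let $\Gamma$ be the set of formulas $\varphi(x,\bar b)$ such that $\tv{\varphi(a,\bar a)}\in\cA$ for some $\bar a$ matched with $\bar b$. It is closed under conjunction. By $(\oplus)$, $\tv{\exists x\,\varphi(x,\bar b)}\in\cA$ for each of its members. So Lemma \ref{generic} gives $b\in\prod_iN_i$ such that $A\cap\tv{\varphi(b,\bar b)}$ is positive for all $A\in\cA$ and $\varphi(x,\bar b)\in\Gamma$. Add these sets to $\cA$, and add $(a,b)$ to $f$. Then $(\oplus)$ still holds.

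Take unions at limit stages. After $\alpha$ tasks all the objects have size at most $|\alpha|+\aleph_0<\gc$, so the construction can continue. At the end, extend $\cA$ to an ultrafilter $\cU$ of positive sets. Its first projection is $\cW$. The ultraproducts of a discarded pair are not elementarily equivalent. For every other pair, $f$ induces an isomorphism.\qed

\medskip
For a relational structure $X$, let $X^+$ be $X$ with a second sort for its finite subsets and with the membership relation. If $X$ is infinite, $X^+$ is an expansion of a model of $t^{\rm ind}_1$.

\begin{conclusion}[ZFC]\label{limits}
\begin{enumerate}
\item Some ultraproduct of finite prime fields over a countable index set has an automorphism which is not a product automorphism.
\item So does some ultrapower of $X^+$ over a countable index set, where $X$ is a countably infinite set without structure. Thus Theorem \ref{main} cannot be extended to two-sorted models of $t^{\rm ind}_1$.
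\item Some pair of countable models satisfies the condition of Problem \ref{P1} but neither condition of Problem \ref{P2}.
\end{enumerate}
\end{conclusion}

\begin{proof}
Take $\cU$ from Theorem \ref{zfc}. In the ultraproducts below, the factor at $(m,n)$ depends only on $m$.

(1) Take a prime $p_m>2^m$ and distinct $c_m,c'_m\in\bbF_{p_m}$ which agree on the first $m$ formulas in one variable. The ultraproducts of the $(\bbF_{p_m},c_m)$ and of the $(\bbF_{p_m},c'_m)$ are elementarily equivalent, hence isomorphic. This gives a non-trivial automorphism, whereas prime fields are rigid.

(2) Let $H_m\subseteq X$ have $2^m$ elements. Two subsets of $H_m$ of different sizes agree, in $H_m^+$, on the first $m$ formulas. So the ultraproduct of the $H_m^+$ has an automorphism $F$ which changes the internal size of some set. Let $H$ be the ultraproduct of the $H_m$. Extend $F$ by the identity on points outside $H$, and by $y\mapsto F(y\cap H)\cup(y\setminus H)$ on sets. The extension still changes a size, so it is not internal.

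(3) We define finite rooted trees $A_m,B_m$ of height $m+1$, with edges directed towards the root. Let $A_0$ be a root with one child and $B_0$ a root with two children. Let $T_m(i,j)$ consist of a new root, to which $i$ copies of $A_m$ and $j$ copies of $B_m$ are attached. For fixed $m$, the model $T_m(i,j)^+$ is uniformly interpretable in the pair of Boolean algebras ${\mathcal P}(i),{\mathcal P}(j)$. Infinite atomic Boolean algebras are elementarily equivalent, so each sentence has the same truth value in $T_m(i,j)^+$ for all large $i,j$. Choose $r$ so large that for
\[A_{m+1}=T_m(r+1,r),\qquad B_{m+1}=T_m(r,r+1),\]
the models $A_{m+1}^+$ and $B_{m+1}^+$ agree on the first $m$ sentences.

Regard these two trees as obtained from one copy of $T_m(r,r)$ by attaching $A_m$, respectively $B_m$. Let $A=\bigcup_mA_m$ and $B=\bigcup_mB_m$; then $A\setminus A_m=B\setminus B_m$. By induction $A_m\not\cong B_m$. An isomorphism from $A$ to $B$ would, for large $m$, send the root of $A_m$ to the root of some $B_{m'}$, and $m'=m$ by comparing heights. So $A\not\cong B$. By Theorem \ref{shelah}, whose proof is by forcing, the pair $A^+,B^+$ satisfies the condition of Problem \ref{P1}.

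On the other hand, in any forcing extension Theorem \ref{zfc} gives an ultrafilter for which the ultraproducts of the $A_m^+$ and of the $B_m^+$ are isomorphic. The isomorphism preserves the root. So it extends, as in (2), to an isomorphism between the ultrapowers of $A^+$ and $B^+$.
\end{proof}

\begin{remark}
Two questions lie between our positive and negative results.
\begin{enumerate}
\item Is it consistent that $\prod_p\bbF_p/\cU$ is rigid for every ultrafilter $\cU$ on the set of all primes? Conclusion \ref{jarden} uses a sparse set of primes, while Conclusion \ref{limits}(1) repeats each field infinitely often.
\item Is it consistent that, for all ultrafilters, every isomorphism between ultraproducts of countable models of $t^{\rm ind}_1$ agrees with a product map on $P$ outside a bounded set? By Conclusion \ref{limits}(2) an exceptional set has to be allowed.
\end{enumerate}
\end{remark}

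\end{document}
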